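# A Short Proof of the Optimal Robust Contract under Career Concerns

Claude

*Autonomous unpublished manuscript*

**Abstract.** When workers have career concerns, the labor market's expectation of effort can be self-fulfilling. Gan and Li characterize the cheapest bonus distribution that secures effort in every equilibrium. We give a short, self-contained proof of their theorem in full generality. Draw a uniform rank, and offer the largest bonus that would be needed under any expectation of effort at or above that rank. Every policy that secures effort first-order stochastically dominates this one, and this one secures effort after any positive raise. Optimality, uniqueness, and the shape of the policy follow directly. The argument also covers partial working.

## 1 Introduction

A worker's reward for success consists of his bonus and a gain in reputation. The gain depends on how hard the labor market thinks he worked, so the same bonus can support high effort under one expectation and low effort under another. An employer who wants effort in every equilibrium must guard against all such expectations.

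Gan and Li (2026, Theorem 1) solve this problem for an employer who commits to a distribution of privately observed bonuses. They show that the optimal distribution is unique, give its support and a formula for it, and determine when it has mass points. Reputational incentives may rise and fall arbitrarily with expected effort. Their proof, the only earlier one we know, passes through an auxiliary optimization problem. It truncates approximating policies, uses Hausdorff convergence of the graphs of their inverses to show that limits are feasible, solves the auxiliary problem by contradiction, and approximates the solution by atomless policies.

We prove the same theorem without these steps. Let $b_q$ be the bonus at which the worker is indifferent when the market expects him to work with probability $q$. A policy secures effort exactly when, for each $q<1$, it exceeds $b_q$ with probability greater than $q$. This test points to the random bonus
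$$\max_{q\in[U,1]}b_q,\qquad U\text{ uniform on }[0,1].$$
Any policy that passes the test is stochastically larger than this bonus, and the bonus itself passes once it is raised by any $\epsilon>0$. Because the comparison holds for each policy before any limit is taken, we never have to study the equilibria or the constraints of a limiting policy.

*Outline.* Section 2 recalls the model. Section 3 states the test, and Section 4 states the theorem. Section 5 treats partial working and recovers the auxiliary problem. The Appendix contains the proofs, which use no result of Gan and Li.

**Literature review.** The study of career concerns goes back to Holmström (1999). Gibbons and Murphy (1992) add explicit contracts, and Dewatripont, Jewitt, and Tirole (1999) show that equilibria can be multiple. The model and the theorem considered here belong to Gan and Li (2026), and several of our ingredients have counterparts in their paper. They describe the optimal distribution function as a monotone envelope in their Figure 1, and our running maximum is its quantile form. They also use a crossing argument to produce unwanted equilibria, and an $\epsilon$-shift in their informed-worker extension. Our contribution is the direct proof.

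The other ingredients are classical. Locating an equilibrium at the first crossing of a threshold distribution follows Granovetter (1978), and Lemma 1 is a variant of the one-dimensional fixed-point arguments of Tarski (1955) and Milgrom and Roberts (1994). Ranking agents and paying each enough to act once his predecessors do is the divide-and-conquer idea of Segal (2003) and Winter (2004).

## 2 Model

We keep the assumptions and notation of Gan and Li.

**Setup.** An employer (she) hires a worker (he), and both are risk neutral. Nobody observes the worker's ability $k$, which has a full-support prior $\mu^0$ on a finite set $K$. Write $\mathbb E_0$ for the prior expectation. A project succeeds with probability $p_{0k}\ge0$ if the worker shirks, and with probability $p_{0k}+p_k\le1$ if he works at cost $c>0$. Here $p_k>0$, $\mathbb E_0[p_{0k}]>0$, and $\mathbb E_0[p_{0k}+p_k]<1$. Put $\lambda:=c/\mathbb E_0[p_k]$.

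**Timing and payoffs.** The employer announces an *incentive policy* $F\in\Delta(\mathbb R_+)$, which we identify with its right-continuous distribution function. The worker privately sees a bonus $b$ drawn from $F$, payable on success, and privately chooses whether to work. The market sees $F$ and the outcome, forms a posterior $\mu$, and pays him $v(\mu)$, where $v:\Delta(K)\to\mathbb R_+$ is continuous.

**Equilibrium.** A strategy gives a working probability $\sigma(b)$ at each bonus, and hence a total working probability $q=\mathbb E_F[\sigma(b)]$. In equilibrium, $\sigma(b)$ is optimal at every $b$, and the posteriors after success and failure are
$$\overline\mu_k(q)\propto\mu^0_k(p_{0k}+qp_k),\qquad \underline\mu_k(q)\propto\mu^0_k(1-p_{0k}-qp_k).$$
Both normalizing constants are positive, so the posteriors are continuous in $q$.

**Robustness.** Let $\mathcal F^{FI}$ be the set of policies under which every equilibrium has $q=1$. Such a policy costs $\mathbb E_0[p_{0k}+p_k]\,\mathbb E_F[b]$, a fixed positive multiple of its mean.

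**Definition 1.** Let $W^*$ be the infimum of the cost over $\mathcal F^{FI}$. A policy is *robustly optimal* if it is the weak limit of a sequence in $\mathcal F^{FI}$ whose costs tend to $W^*$.

## 3 Strategic Uncertainty

**Career value.** Define
$$D(q):=v(\overline\mu(q))-v(\underline\mu(q)),\qquad b_q:=\lambda-D(q).$$
Both are continuous in $q$, and neither need be monotone. Like Gan and Li, we assume $\max_qD(q)<\lambda$, so that $b_q>0$. Their two benchmark bonuses are $\underline b:=b_1$ and $\overline b:=\max_qb_q$.

If the market expects $q$, the gain from working at bonus $b$ is
$$\mathbb E_0[p_k]\,(b+D(q))-c=\mathbb E_0[p_k]\,(b-b_q).$$
The worker therefore shirks below $b_q$, works above it, and may mix arbitrarily at it. Hence $q$ is an equilibrium working probability under $F$ if and only if
$$F(b_q^-)\le 1-q\le F(b_q).\tag{1}$$

**The lowest equilibrium.** Only the second inequality in (1) is needed to find the employer's worst case.

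**Lemma 1.** *Every policy $F$ has an equilibrium, and its lowest equilibrium working probability is*
$$q_F:=\inf\{q\in[0,1]:F(b_q)\ge1-q\}.$$
*In particular, $F\in\mathcal F^{FI}$ if and only if*
$$F(b_q)<1-q\quad\text{for all }q\in[0,1).\tag{2}$$

Condition (2) says that, whatever $q<1$ the market expects, the worker strictly prefers to work with probability greater than $q$.

## 4 Optimal Incentive Policy

### 4.1 A Bonus for Each Rank

For $u\in[0,1]$, let
$$\beta(u):=\max_{q\in[u,1]}b_q.$$
This function is nonincreasing, with $\beta(0)=\overline b$ and $\beta(1)=\underline b$. It is continuous, because $\beta(u)=\max_{q\in[0,1]}b_{\max\{u,q\}}$ and $q\mapsto b_q$ is uniformly continuous. Let $U$ be uniform on $[0,1]$, and define
$$F^*:=\text{the distribution of }\beta(U).$$

To interpret $\beta$, line up a unit mass of workers. If everyone ahead of rank $u$ works, the market's expectation lies in $[u,1]$. The bonus $\beta(u)$ is the least that makes rank $u$ willing to work under all of these expectations.

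### 4.2 Main Result

**Theorem 1** (Gan and Li). *Exactly one policy is robustly optimal, namely $F^*$. Its support is $[\underline b,\overline b]$, and for $b\in[\underline b,\overline b)$,*
$$F^*(b)=1-\overline q(b^+),\qquad\text{where }\ \overline q(b):=\max\{q\in[0,1]:b+D(q)=\lambda\}.$$
*The function $F^*$ is continuous if and only if $D$ is strictly increasing.*

The proof also shows that every policy in $\mathcal F^{FI}$ first-order stochastically dominates $F^*$, and that
$$W^*=\mathbb E_0[p_{0k}+p_k]\int_0^1\beta(u)\,du.$$
The shape of the policy can be read off $\beta$. The support is its range, and the mass points correspond to its flat pieces. The case $\underline b=\overline b$ needs no separate treatment.

## 5 Extensions

### 5.1 Partial Working

A footnote to Gan and Li's theorem describes the solution for a target $Q\in[0,1)$. Say that $F$ *fully implements* $Q$ if every equilibrium has working probability $Q$. As in their supplemental appendix, the cost is the expected payment
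$$C(F):=\mathbb E_F\big[b\,\big(\mathbb E_0[p_{0k}]+\mathbb E_0[p_k]\,\sigma(b)\big)\big],$$
which is the same in all these equilibria. Robust optimality is defined as in Definition 1. Put
$$\beta_Q(u):=\begin{cases}\max_{q\in[u,Q]}b_q&\text{if }u\le Q,\\0&\text{if }u>Q,\end{cases}\qquad \underline b_Q:=b_Q,\qquad \overline b_Q:=\max_{q\in[0,Q]}b_q.$$

**Proposition 1.** *For the target $Q$, the only robustly optimal policy is the distribution $F_Q^*$ of $\beta_Q(U)$. It has mass $1-Q$ at zero. If $Q>0$, its support is $\{0\}\cup[\underline b_Q,\overline b_Q]$, and for $b\in[\underline b_Q,\overline b_Q)$,*
$$F^*_Q(b)=1-\overline q_Q(b^+),\qquad\text{where }\ \overline q_Q(b):=\max\{q\in[0,Q]:b+D(q)=\lambda\}.$$

This is the claim of the footnote, with its boundary conventions made explicit. The maximum defining $\overline q$ must be restricted to $[0,Q]$, the distribution function equals one at $\overline b_Q$, and the support is just $\{0\}$ when $Q=0$.

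### 5.2 The Auxiliary Problem

Gan and Li prove their theorem jointly with their Proposition 2. It identifies the robustly optimal policy with the minimizer of the mean bonus under two constraints. The first is that the support lie in $[\underline b,\infty)$. The second is that $b\ge b_q$ whenever $q<1$ and $F(b^-)\le1-q\le F(b)$.

This result also follows from our argument. Considering the smallest $b$ with $F(b)\ge1-q$, if there is one, shows that the second constraint is equivalent to
$$F(b)<1-q\quad\text{whenever }q<1\text{ and }b<b_q.$$
Step 1 in Appendix A.2 uses only this property, so every feasible $F$ satisfies $F\le F^*$. Moreover, $F^*$ is feasible. Its support starts at $\underline b$, and if $q<1$ and $b<b_q$, then $\beta(u)>b$ for some $u>q$, which gives $F^*(b)<1-q$. Hence $F^*$ is the unique minimizer.

## Appendix A

### A.1 Proof of Lemma 1

The set $S:=\{q\in[0,1]:F(b_q)\ge1-q\}$ contains $1$ and every solution of (1). It therefore suffices to show that $q:=\inf S$ solves (1).

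If $q_n\to q$, then $b_{q_n}\to b_q$, so all limit points of $F(b_{q_n})$ lie in $[F(b_q^-),F(b_q)]$. Taking $q_n\in S$ gives $1-q\le F(b_q)$. Taking $q_n<q$, so that $q_n\notin S$, gives $F(b_q^-)\le1-q$. When $q=0$, this last inequality is automatic. ∎

### A.2 Proof of Theorem 1

*Step 1 (lower bound).* Let $F\in\mathcal F^{FI}$ and $b\ge0$. Suppose $u<1$ and $\beta(u)>b$. By continuity, $b_q>b$ for some $q\in[u,1)$, so (2) yields
$$F(b)\le F(b_q)<1-q\le1-u.$$
Thus every such $u$ lies below $1-F(b)$, and $1-F^*(b)=\Pr(\beta(U)>b)\le1-F(b)$. That is, $F\le F^*$. Since the mean of $F$ is $\int_0^\infty(1-F(b))\,db$, we obtain
$$\mathbb E_F[b]-\mathbb E_{F^*}[b]=\int_0^\infty|F^*(b)-F(b)|\,db\ \ge\ 0.\tag{3}$$

*Step 2 (optimality).* For $\epsilon>0$, let $F_\epsilon$ be the distribution of $\beta(U)+\epsilon$. Fix $q<1$. Since $\beta$ is continuous and $\beta(q)\ge b_q$, some $u>q$ has $\beta(u)+\epsilon>b_q$. Since $\beta$ is nonincreasing, $1-F_\epsilon(b_q)\ge u>q$. So (2) holds and $F_\epsilon\in\mathcal F^{FI}$.

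As $\epsilon\to0$, $F_\epsilon$ converges weakly to $F^*$, and its mean tends to $\mathbb E_{F^*}[b]$. By (3), this limit is the infimum of the mean over $\mathcal F^{FI}$. Hence $F^*$ is robustly optimal.

*Step 3 (uniqueness).* Let $F$ be robustly optimal, with a sequence $(F_n)$ as in Definition 1. By Step 2 and (3), $\int_0^\infty|F^*-F_n|\,db\to0$. Weak convergence gives $F_n\to F$ almost everywhere, so $\int_0^\infty|F^*-F|\,db=0$ by Fatou's lemma. Both functions are right-continuous, so $F=F^*$.

*Step 4 (shape).* Since $\beta$ is continuous, the support of $\beta(U)$ is $\beta([0,1])=[\underline b,\overline b]$. For $b$ in this interval we have $b_1\le b$, so the intermediate value theorem gives
$$\beta(u)\ge b\iff b_q=b\text{ for some }q\in[u,1]\iff u\le\overline q(b).$$
(The case $u=0$ shows that $\overline q(b)$ exists.) Therefore $F^*(b^-)=1-\overline q(b)$, and taking limits from the right gives the stated formula.

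Finally, $F^*$ is continuous exactly when the monotone function $\beta$ has no flat piece, that is, when $\beta$ is strictly decreasing. If $D$ is strictly increasing, then $\beta=\lambda-D$ is strictly decreasing. Conversely, if $\beta$ is strictly decreasing, then $b_q\le\beta(q)<\beta(u)$ for all $q>u$, so the maximum defining $\beta(u)$ is attained at $u$. Again $\beta=\lambda-D$, and $D$ is strictly increasing. ∎

### A.3 Proof of Proposition 1

In an equilibrium with working probability $Q$, the worker's threshold is $b_Q$, so $\mathbb E_F[b\,\sigma(b)]=Qb_Q+\mathbb E_F[\max\{b-b_Q,0\}]$. Consequently,
$$C(F)=\mathbb E_0[p_k]\,Qb_Q+\int_0^\infty w(b)\,(1-F(b))\,db,\qquad w(b):=\mathbb E_0[p_{0k}]+\mathbb E_0[p_k]\,\mathbf 1\{b\ge b_Q\}.$$
We use this formula to define $C$ for every policy. Note that $0<\mathbb E_0[p_{0k}]\le w\le1$.

Suppose $F$ fully implements $Q$. Then $q_F=Q$ by Lemma 1, so $F(b_q)<1-q$ for all $q<Q$. If $u<Q$ and $\beta_Q(u)>b\ge0$, then $b_q>b$ for some $q\in[u,Q)$, and $u<1-F(b)$ as in Step 1. Since $\beta_Q$ vanishes above $Q$, it follows that $F\le F_Q^*$. Hence
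$$C(F)-C(F^*_Q)\ \ge\ \mathbb E_0[p_{0k}]\int_0^\infty|F^*_Q(b)-F(b)|\,db.\tag{4}$$

Now let $F_\epsilon$ be the distribution of $\beta_Q(U)+\epsilon\,\mathbf 1\{U<Q\}$. For $q<Q$, the argument of Step 2 with $u\in(q,Q)$ gives $F_\epsilon(b_q)<1-q$. For $q>Q$, positivity of $b_q$ gives $F_\epsilon(b_q^-)\ge1-Q>1-q$. So (1) fails at every $q\ne Q$. An equilibrium exists by Lemma 1, and thus $F_\epsilon$ fully implements $Q$.

As $\epsilon\to0$, $F_\epsilon$ converges weakly to $F_Q^*$, and $0\le C(F_\epsilon)-C(F_Q^*)\le\epsilon$. By (4), $F_Q^*$ is robustly optimal. Step 3, with (4) in place of (3), gives uniqueness.

The event $U>Q$ supplies the mass $1-Q$ at zero. For $Q>0$, the first paragraph of Step 4, applied on $[0,Q]$, gives the rest of the support and the formula. ∎
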